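# A Gap-ETH-Tight Approximation Scheme for Minimum-Perimeter Polygons with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Perimeter Polygon problem asks for a polygon with holes that has a given vertex set and the shortest possible boundary. Fekete et al. gave a 3-approximation and conjectured that a polynomial-time approximation scheme exists. We prove this conjecture. Our algorithm is deterministic, computes a $(1+\varepsilon)$-approximation in time $2^{O(1/\varepsilon)}$ times a fixed polynomial, and needs no general-position assumption. We also prove that this dependence on $\varepsilon$ is optimal under Gap-ETH.

## 1. Introduction

Let $V\subset\mathbb Q^2$ be a set of $n$ points, called *terminals*, that are not all collinear. A *polygon on $V$* is a closed region $P$ bounded by pairwise disjoint simple polygonal cycles whose vertex sets partition $V$. One cycle encloses all the others. The others bound the holes and are not nested. Straight angles are allowed, but degenerate holes are not, so every cycle has three non-collinear vertices. The Minimum Perimeter Polygon problem (MPP) asks for a polygon on $V$ of minimum total boundary length, which we denote by $\mathrm{OPT}$.

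**Previous results.** Fekete et al. [7] proved that MPP is NP-hard and gave a 3-approximation. In the conclusion of their 2016 paper they conjectured that MPP has a polynomial-time approximation scheme. Their 2017 journal version also reports constant-factor guarantees. To my knowledge, 3 is the best ratio previously known for general inputs.

For the planar Euclidean TSP, the schemes of Arora [1] and Mitchell [15] were improved to the Gap-ETH-tight dependence $2^{O(1/\varepsilon)}$ by Kisfaludi-Bak, Nederlof and Węgrzycki [10]. Dross et al. [5] extended this to two noncrossing curves that may bend anywhere. These results do not cover MPP. Here the number of cycles is unbounded, their nesting is constrained, each needs three non-collinear terminals, and they may bend only at terminals.

**New results.**

**Theorem 1.** There is a deterministic algorithm that, given $V$ and $\varepsilon\in(0,1)$, computes a polygon on $V$ of perimeter at most $(1+\varepsilon)\mathrm{OPT}$. It runs in time $2^{O(1/\varepsilon)}N^{O(1)}$, where $N$ is the bit length of the input.

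**Theorem 2.** Under Gap-ETH, there is a constant $\gamma>0$ such that MPP has no $(1+\varepsilon)$-approximation scheme with running time $2^{\gamma/\varepsilon}n^{O(1)}$. Under ETH, MPP has no exact algorithm with running time $2^{o(\sqrt n)}$. Both statements hold even when no three terminals are collinear and all coordinates have $O(\log n)$ bits.

**Method and credit.** Section 2 introduces a relaxation of MPP that allows extra vertices and stays feasible when segments are attached. We show that it has the same optimum as MPP, and that its solutions can be turned into polygons in polynomial time. The proof develops the taut-string operations of [7], using Fleischner's splitting argument [8] and the line-crossing potential of van Leeuwen and Schoone [11].

Sections 3 and 4 find a well-structured, nearly optimal solution of the relaxation. They use Arora's shifted dissection [1], walls similar to Mitchell's bridges [15], and the sparsity-sensitive charging of [10].

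Section 5 gives a dynamic program. Recording collinearity information directly would take $n^{\Theta(1/\varepsilon)}$ states. We avoid this with a linear-algebraic pruning step in the spirit of the rank-based approach [2]. Section 6 proves Theorem 2.

The proof of Theorem 1 is self-contained. Throughout, $|\cdot|$ applied to a curve or a collection of segments denotes total length.

## 2. An exact relaxation

A *sketch* is a pair $(X,Y)$. Here $X$ is a finite union of closed segments, and $Y$ is the union of $X$ with some bounded faces, that is, bounded components of $\mathbb R^2\setminus X$. Faces in $Y$ are *black* and the other faces are *white*.

Subdivide $X$ into a plane straight-line graph. An edge costs its length if the colours on its two sides differ, and twice its length otherwise. The *cost* of the sketch is the total cost of its edges.

A set is *full* if it contains three non-collinear terminals. A sketch is *feasible* if:

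- **(F1)** $V\subseteq X$;
- **(F2)** every component of $X$ is full;
- **(F3)** $Y$ is connected.

If $P$ is a polygon on $V$, then $(\partial P,P)$ is a feasible sketch of cost $|\partial P|$. The converse also holds.

**Lemma 3 (straightening).** Given a feasible sketch with rational coordinates, one can compute in polynomial time a polygon on $V$ whose perimeter is at most the cost of the sketch.

*Proof.* Subdivide $X$ into a plane straight-line graph with vertex set $U_0\supseteq V$. Double every edge that has the same colour on both sides. The resulting multigraph $G$ has length equal to the cost. We modify $G$ while maintaining three invariants:

- $G$ is plane, apart from coinciding copies of an edge, and its vertices belong to $U_0$.
- An edge has odd multiplicity exactly when the colours on its two sides differ. In particular, all degrees are even.
- $G$ with its colouring is a feasible sketch.

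Order the edge copies cyclically around each vertex, with angle $0$ between successive copies of the same edge. Call two edge copies at a vertex $p$ of degree at least 4 *splittable* if detaching both from $p$ and attaching them to a new abstract vertex leaves their component connected.

We repeatedly apply the first available move from this list.

1. If an edge has multiplicity at least 3, delete two copies.
2. If a non-terminal of degree 2 has a straight angle, remove it and merge its two edges.
3. Let $pa,pb$ be consecutive at $p$, with an angle in $[0,\pi)$ between them. If $p$ is a non-terminal of degree 2, or if the pair is splittable, *shortcut* the pair as follows.

If the angle is $0$, then $a=b$ and the edge has multiplicity exactly 2. Delete both copies, and let $D$ be the segment $pa$.

Otherwise, let $\Delta$ be the closed triangle $apb$. Let $C$ be the convex hull of the current vertices in $\Delta$ other than $p$. Let $\beta$ be the chain of $\partial C$ from $a$ to $b$ that faces $p$, subdivided at all vertices lying on it. If $C=ab$, then $\beta=ab$. Since $C$ meets $pa\cup pb$ only in $a$ and $b$, the curves $pa$, $\beta$ and $bp$ bound a simple polygon $D$. Replace the two edge copies by $\beta$, and flip the colour of the interior of $D$.

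In both cases, delete $p$ if it becomes isolated.

*The invariants are preserved.* This is immediate for moves 1 and 2, so consider a shortcut.

Suppose the angle is positive, and let $g$ be an edge meeting the interior of $\Delta$. It does not cross $pa$ or $pb$. It does not end at $p$, because the pair is consecutive. Hence each endpoint of $g\cap\Delta$ is either a vertex other than $p$ or a point of $ab$. It follows that $g\cap\Delta\subseteq C$. So no edge meets the interior of $D$ or crosses $\beta$, and the graph stays plane. Multiplicities change by one exactly along $\partial D$, which agrees with the colour flip. For angle $0$, the first two invariants are clear.

By the condition in move 3, the modified component stays connected and keeps all its terminals. It may merge with other components. Thus (F1) and (F2) persist.

For (F3), let $(X,Y)$ and $(X',Y')$ be the sketches before and after the shortcut. The set $Y'\cup D=Y\cup D$ is connected. The set $D\cap X'$ lies in the modified component, and $D\setminus X'$ lies in a single face of $X'$. If that face is black, then $Y'\cap D=D$. If it is white, then $Y'\cap D=X'\cap D$. Either way, $Y'\cap D$ lies in one component of $Y'$. A separation of $Y'$ into two nonempty closed sets would therefore give a separation of $Y'\cup D$. So $Y'$ is connected.

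No move increases the length, since the convex chain $\beta$ satisfies $|\beta|\le|ap|+|pb|$.

*The number of moves is polynomial.* For each bipartition of $U_0$ induced by a line avoiding $U_0$, fix one such line. There are $O((\#U_0)^2)$ of them. Let $\Phi$ be the number of crossings between these lines and edge copies. Initially $\Phi=O((\#U_0)^3)$.

Move 1 and shortcuts with angle $0$ decrease $\Phi$. Move 2 preserves $\Phi$ and removes a vertex. Now consider a shortcut with positive angle. A line that crosses $\beta$ also crosses the path $apb$. It crosses each at most twice, and with the same parity, so it crosses them equally often. A line separating $p$ from $C$ crosses $apb$ twice and misses $\beta$. Hence $\Phi$ decreases. So there are $O((\#U_0)^3)$ moves, and each takes polynomial time.

*The final graph bounds a polygon.* Suppose no move applies, and let $p$ have degree $d\ge4$ in a component $H$. Each component of $H-p$ is joined to $p$ by a positive even number of edges. A pair of edges at $p$ is therefore unsplittable only if it is the entire set of edges from $p$ to some component of $H-p$. Consequently, for three distinct edge copies $e_1,e_2,e_3$ at $p$, at least one of the pairs $\{e_1,e_2\}$ and $\{e_2,e_3\}$ is splittable.

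It follows that no two consecutive angles at $p$ are both less than $\pi$. The $d$ angles sum to $2\pi$, so $d=4$ and the angles are $0,\pi,0,\pi$.

Thus a double edge, at each of its ends, either stops at a vertex of degree 2 or continues straight as a double edge. Its component would lie on a line, contradicting (F2). So there are no double edges, and all degrees are 2. Since moves 2 and 3 do not apply, every vertex is a terminal. Hence $G$ consists of disjoint simple cycles whose vertex sets partition $V$.

Each cycle is black along one side and white along the other. A closed curve running close to it on the white side avoids $Y$. Since $Y$ is connected, no other cycle lies on that side. An outermost cycle is white outside, so it encloses all the others. Every other cycle is then white inside and encloses no cycle. Therefore $Y$ is a polygon on $V$. ∎

Applying the lemma to a spanning tree with $Y=X$ shows, in particular, that a polygon on $V$ always exists.

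## 3. Walls

### Normalization

Let $r$ be the least power of two with $r\ge142/\varepsilon$. Scale $V$ so that the longer side of its bounding box has length $rn$. Then

$$\mathrm{OPT}\ge 2rn.\tag{1}$$

Let $L$ be the least power of two with $L\ge rn+1$. *Grid lines* are the lines $x=i$ and $y=i$ for integers $i$. Translate the lower left corner of the bounding box to $(\eta,\eta^2)$, where the rational $\eta\in(0,1)$ is chosen so that:

- no terminal lies on a grid line;
- no segment between terminals contains a point of $\frac1r\mathbb Z^2$.

There are polynomially many incidences to avoid, and each excludes at most two values of $\eta$. So $\eta$ can be found in polynomial time. Now $V\subset(0,L)^2$.

The points of $\frac1r\mathbb Z^2$ divide the grid lines into *slots* of length $1/r$. The midpoint of a slot is its *portal*. Compute a rational $\mu\in(0,\frac1{2r})$ such that every intersection of a grid line with a segment between terminals is farther than $\mu$ from both ends of its slot.

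For a shift $h\in\{0,\dots,L-1\}$, recursively quarter the *root* square $[-h,2L-h]^2$ down to unit squares. All squares in this hierarchy are called *cells*. A *cut* is a side shared by two sibling cells. Distinct cuts have disjoint relative interiors. Every side of a cell lies either in a unique cut or on the boundary of the root.

### Patterns

Let $F$ be a cut of length $s$. Put

$$\delta_1=1/r,\qquad \delta_k=\max\{1/r,\ sk/r^2\}\quad\text{for }k=2,4,8,\dots,r.$$

The *$k$-marks* are the points, including the ends of $F$, that divide $F$ into intervals of length $\delta_k$. They belong to $\frac1r\mathbb Z^2$.

A *pattern* on $F$ is obtained as follows. Choose $k\in\{1,2,4,\dots,r\}$ and at most $k$ disjoint nondegenerate closed intervals whose ends are $k$-marks. Then shorten each interval by $\mu$ at both ends.

For $k=1$ there are at most $(sr+1)^2$ patterns. For $k\ge2$ there are at most $r^2/k+1$ marks, so the number of patterns is at most

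$$\sum_{j\le2k}\binom{r^2/k+1}{j}\le\Big(\frac rk\Big)^{2k}\Big(1+\frac kr\Big)^{r^2/k+1}\le 2e^{3r}.$$

For a cell $Q$, call a set $A\subseteq\partial Q$ *admissible* if $A=\bigcup_\sigma(\sigma\cap W_\sigma)$. Here $\sigma$ ranges over the sides of $Q$, and $W_\sigma$ is a pattern on the cut containing $\sigma$. For sides on the root boundary, $W_\sigma$ is empty. Each cell has $2^{O(r)}L^{O(1)}$ admissible sets, and each such set has at most $4r$ components.

### Covering the crossings

Fix an optimal polygon $P$. A *crossing* is a point of $\partial P$ on a grid line. An edge of length $\ell$ has at most $\sqrt2\,\ell+2$ crossings. By (1), the total number $K$ of crossings satisfies

$$K\le\sqrt2\,\mathrm{OPT}+2n\le2\,\mathrm{OPT}.\tag{2}$$

**Lemma 4.** For some shift, one can choose a pattern on each cut so that the following hold. Call the intervals of these patterns *walls*, and let $W$ be their union.

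1. Every crossing lies in a wall, which also contains the portal of the crossing's slot.
2. Every wall contains a crossing.
3. $W\cap\partial Q$ is admissible for every cell $Q$.
4. $|W|\le34K/r$.

*Proof.* Orient each grid line. For a crossing $z$, let $g(z)$ be its distance from the preceding crossing on the same line. Put

$$\varphi_s(z)=\min\Big\{g(z),\ \frac{s^2}{r^2g(z)}\Big\},$$

and put $\varphi_s(z)=0$ if there is no preceding crossing. These numbers do not depend on the shift.

Consider a cut $F$ of length $s$. If it has no crossings, choose the empty pattern. Otherwise, split its sequence of crossings into clusters at every gap longer than $s/r$. The number $m$ of clusters is at most $r$. Let $k$ be the least power of two with $k\ge m$. Extend the interval spanned by each cluster outward to the nearest $k$-marks, merge intervals that meet, and shorten the results by $\mu$ at both ends. This gives a pattern, and properties 1 and 2 hold by the choice of $\mu$.

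Each wall lies in the relative interior of its cut. So if it meets $\partial Q$ at a point, its cut contains a side of $Q$ through that point. This gives property 3.

The walls on $F$ have total length at most $2m\delta_k$ plus the sum of the gaps inside clusters. Each such gap equals $\varphi_s(z)$ for the crossing $z$ at its end. If $m=1$, then $2m\delta_k=2/r$. If $m\ge2$, then $m$ and $k$ are both at most $2(m-1)$, so

$$2m\delta_k\le \frac{2m}r+\frac{8(m-1)^2s}{r^2}.$$

Let $z_2,\dots,z_m$ be the first crossings of clusters $2,\dots,m$. We have $g(z_i)>s/r$ and $\sum_i g(z_i)\le s$. By Cauchy–Schwarz,

$$\frac{(m-1)^2s}{r^2}\le\sum_{i=2}^m\frac{s^2}{r^2g(z_i)}=\sum_{i=2}^m\varphi_s(z_i).$$

In all cases, the walls on $F$ have length at most $\sum_{z}(8\varphi_s(z)+2/r)$, where the sum is over the crossings on $F$.

Now choose $h$ uniformly at random. The cuts on the line $x=i$ or $y=i$, for $0<i<L$, have length equal to the largest power of two dividing $i+h$. This length equals a given $s$ with probability at most $1/s$. For a crossing with $g(z)=g$, summing over powers of two gives

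$$\mathbb E\,\varphi_s(z)\le\sum_{s\ge rg}\frac gs+\sum_{s<rg}\frac{s}{r^2g}\le\frac4r.$$

Hence $\mathbb E|W|\le34K/r$, and some shift satisfies property 4. ∎

## 4. Tiles

A *tile* on a cell $Q$ is a pair $(X,Y)$, where $X\subseteq Q$ is a finite union of segments and $Y$ is the union of $X$ with some components of $Q\setminus X$. Its *trace* is $(X\cap\partial Q,\ Y\cap\partial Q)$. Tiles that agree on their common boundaries can be glued. In particular, replacing the restriction of a sketch to $Q$ by a tile with the same trace gives a sketch.

For a tile on a unit cell, define its cost by charging interior edges as in Section 2 and boundary edges once. The cost of a sketch inside the open root square is at most the sum of the costs of its unit tiles, because that sum charges edges on grid lines twice.

Let $q$ be a unit cell with centre $o$. A *basic tile* on $q$ is built from an admissible set $A\subseteq\partial q$ and a multiset $M$ of segments, each of multiplicity at most 2. The multiset $M$ consists of:

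- pairwise noncrossing *chords*, each joining two portals in $A$ on different sides of $q$;
- an even number of *spokes*, each joining $o$ to a portal in $A$;
- two copies of the segment $ov$ for every terminal $v\in q$.

Set $X=A\cup\bigcup M$. Colour $q\setminus X$ so that the colour changes across an interior edge exactly when $M$ covers that edge an odd number of times. All interior vertices of the arrangement have even degree, counting multiplicity, so there are exactly two such colourings. Either is allowed. The tile has cost at most $|M|+|A|$.

The cell has $4r$ portals. A noncrossing set of chords corresponds to a subgraph of a triangulation of a convex $4r$-gon. Hence there are $2^{O(r)}L^{O(1)}$ basic tiles on $q$, and they can be enumerated with polynomial overhead.

A tile $(X,Y)$ on a cell $Q$ is *regular* if its restrictions to unit cells are basic and $X\cap\partial Q'$ is admissible for every cell $Q'\subseteq Q$. A *regular sketch* is a regular tile on the root with empty trace, extended by white to the whole plane. Every regular sketch satisfies (F1).

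**Lemma 5.** For some shift, there is a feasible regular sketch whose unit tiles have total cost at most $(1+141/r)\mathrm{OPT}$.

*Proof.* Take the shift and the walls from Lemma 4. Put $X^*=\partial P\cup W$ and $Y^*=P\cup W$. Since every wall meets $\partial P$, this is a feasible sketch. The part of $X^*$ on the grid lines is exactly $W$. We replace the restriction to each unit cell by a basic tile.

*Construction.* Suppose the unit cell $q$ contains $t$ terminals and has $c$ crossings on its boundary. Let $A=W\cap\partial q$. If $A$ is nonempty, it contains a portal. The set $\partial P\cap q$ consists of disjoint cycles and paths, and the paths end at crossings. Build $M$ as follows.

1. A path without terminals is a segment between different sides of $q$. Add the chord between the portals of the slots containing its ends.
2. For each path containing a terminal, add the two spokes to the portals of the slots containing its ends.
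3. Add two copies of $ov$ for every terminal $v\in q$.
4. If $t>0$ and $A\ne\emptyset$, add two copies of a spoke to some portal in $A$.

Finally, remove pairs of copies until every positive multiplicity is 1 or 2. Moving crossings to portals weakly preserves their cyclic order, so the chords do not cross.

Take two points of $\partial q\setminus A$ and a boundary arc between them. Their old colours differ exactly when the arc contains an odd number of crossings. Their new colours differ exactly when the arc contains an odd number of ends of segments of $M$. These parities agree, because each crossing moved within $A$ and all other changes came in pairs. Thus one of the two colourings preserves the trace, and we choose it.

Doing this in every unit cell gives a sketch $(X',Y')$, which is regular by Lemma 4(3).

*Cost.* Each end of a chord moved by at most $1/(2r)$. There are at most $6t$ other segments, each shorter than 1. So $|M|\le|\partial P\cap q|+c/(2r)+6t$. By (1), (2) and Lemma 4(4), the total cost is at most

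$$\mathrm{OPT}+\frac Kr+6n+2|W|\le\mathrm{OPT}+\frac{69K}r+6n\le\Big(1+\frac{141}r\Big)\mathrm{OPT}.$$

*Condition (F2).* All walls remain. For each path or cycle of $\partial P\cap q$, its ends and its terminals remain connected to one another. Hence points of $W\cup V$ that are connected in $X^*$ are connected in $X'$. Every component of $X'$ contains a point of $W\cup V$. It therefore contains all terminals of some component of $X^*$, and so it is full.

*Condition (F3).* Let $Z$ be the part of $Y^*$ on the grid lines. It is also the part of $Y'$ on the grid lines.

We first show that $Z$ lies in one component of $Y'$. Let $\Omega$ be a component of $P\cap q$ for a unit cell $q$. Since $\partial P$ crosses $\partial q$ transversally and avoids its corners, $\Omega$ is a polygon with holes, and $\Omega\cap\partial q$ lies on its outer boundary cycle. If this cycle meets $\partial q$, it consists of arcs of $\partial q$ and paths of $\partial P\cap q$. The arcs lie in $Z$, and the two ends of each path are still connected in $X'$. Hence $\Omega\cap\partial q$ lies in one component of $Y'$.

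The connected set $Y^*$ is the union of the walls and the sets $\Omega$. These are finitely many closed sets, and they meet one another only on grid lines. It follows that all of $Z$ lies in one component of $Y'$.

It remains to connect every point of $Y'\cap q$ to $Z$. There are three cases.

- If $A\neq\emptyset$, all of $X'\cap q$ is connected to $A$, and the closure of each black region in $q$ meets $X'$.
- If $A=\emptyset$ and $\partial q$ is black, then $M$ contains only doubled segments, so $q\subseteq Y'$.
- If $A=\emptyset$ and $\partial q$ is white, then $P$ misses $q$, since $P$ is connected and too large to fit in $q$. So $Y'\cap q$ is empty.

Thus $Y'$ is connected. ∎

## 5. The dynamic program

Give each basic tile a rational *weight* between its cost and its cost plus $1/(4L^2)$. This avoids comparing sums of square roots. The weight of a regular tile is the sum of the weights of its unit tiles. The total rounding error on the root is at most 1.

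**Lemma 6.** For a fixed shift, a feasible regular sketch of minimum weight, if one exists, can be found in time $2^{O(r)}N^{O(1)}$.

*Proof.* Call a list of regular tiles on $Q$ *sufficient* if the following holds for every feasible regular sketch $S$: the restriction of $S$ to $Q$ can be replaced by a tile from the list, with the same trace and no greater weight, so that the result is feasible. The result is automatically regular, since the boundary of a cell not contained in $Q$ avoids the interior of $Q$.

We compute sufficient lists from the bottom up. For a unit cell, take all basic tiles. For a larger cell $Q$, take all ways to glue one tile from each child's list such that the tiles agree on common boundaries and $X\cap\partial Q$ is admissible. This list is sufficient, as one sees by making the replacements in the four children one after another. We now show how to prune a sufficient list to size $2^{O(r)}L^{O(1)}$.

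*Signatures.* The *signature* of a regular tile $(X,Y)$ on $Q$ consists of:

1. its trace;
2. the partition of the components of $X\cap\partial Q$ by connectivity in $X$;
3. the partition of the components of $Y\cap\partial Q$ by connectivity in $Y$;
4. the number of components of $Y$ that miss $\partial Q$, capped at 2;
5. whether all components of $X$ that miss $\partial Q$ are full.

A trace is determined by an admissible set and the colours of at most $4r$ gaps. Each of the two partitions has at most $4r$ elements. Both are noncrossing, because disjoint paths in a square cannot have interleaving ends on its boundary. So each has at most $4^{4r}$ possibilities, and there are $2^{O(r)}L^{O(1)}$ signatures.

Suppose we replace a tile in a feasible regular sketch by a regular tile with the same signature. The components of the whole sketch that meet $\partial Q$ are determined by the recorded partitions and the unchanged exterior. Hence (F3) is preserved, and all components of $X$ that miss $\partial Q$ are still full. The only possible failure is that a component of $X$ meeting $\partial Q$ is no longer full.

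*Pruning.* For a terminal $v=(x,y)$, write $\hat v=(1,x,y)$. A set is full exactly when the vectors of its terminals span $\mathbb Q^3$.

Fix a signature, and number the classes of its $X$-partition $1,\dots,k$, where $k\le4r$. Let $T$ be a tile with this signature. For the component of $X$ in $T$ corresponding to class $i$, choose vectors $t_{i1},t_{i2},t_{i3}$ with the same span as the vectors of its terminals. Each chosen vector is either zero or the vector of one of those terminals. Define

$$\tau(T)=\bigotimes_{i=1}^k\bigotimes_{j=1}^3(1,t_{ij})\ \in\ \mathbb Q^{4^{3k}}.$$

Scan the listed tiles with this signature in order of nondecreasing weight. Keep a tile exactly when its tensor is linearly independent of the tensors already kept. At most $4^{12r}$ tiles are kept. For every listed $T$, the tensor $\tau(T)$ is a linear combination of tensors of kept tiles of no greater weight.

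*The pruned list is sufficient.* Let $S$ be a feasible regular sketch whose restriction to $Q$ is a listed tile $T$. Consider a component of the $X$-part of $S$ that meets $\partial Q$. It is full. So we can select three linearly independent vectors from the $t_{ij}$ of its classes and the vectors of its terminals outside $Q$. Form their determinant, and let $f$ be the product of these determinants over all such components.

Regard the $t_{ij}$ as variables and the outside vectors as constants. Each $t_{ij}$ occurs as at most one column in the entire product. Hence every monomial of $f$ contains at most one coordinate of each $t_{ij}$. Such monomials are exactly the entries of $\tau$, so $f$ is a linear function of $\tau$.

Since $f(\tau(T))\ne0$, some kept tile $T'$ of the same signature and no greater weight has $f(\tau(T'))\ne0$. Replace $T$ by $T'$. The classes and the outside terminals are grouped into components exactly as before, and every determinant is nonzero. So all components meeting $\partial Q$ are full, and the new sketch is feasible.

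*Conclusion.* At the root, return the lightest listed tile that has empty trace and is feasible. By sufficiency, it has minimum weight.

There are $O(L^2)$ cells, and $L=O(rn)$. Before pruning, the list of a non-unit cell has size at most the product of the sizes of four pruned lists. Each tile has a description of size polynomial in $N$ and $r$. The tensors have $2^{O(r)}$ entries of polynomial bit length, so exact Gaussian elimination fits within the stated time. ∎

**Proof of Theorem 1.** Apply Lemma 6 to all $L$ shifts and take the lightest sketch found. By Lemma 5 and (1), its cost is at most

$$(1+141/r)\mathrm{OPT}+1\le(1+142/r)\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.$$

Apply Lemma 3 and undo the normalization. ∎

**Remark.** Theorem 1 also holds when the input prescribes a maximum number of holes and $\mathrm{OPT}$ is defined accordingly. Adding walls and the constructions in Lemmas 3 and 5 never increase the number of components of $X$. It therefore suffices to add to the signature the number of components of $X$ missing $\partial Q$, capped at $n$, and to check the bound at the root. The case of zero holes is the Euclidean TSP.

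## 6. The lower bound

Gap-ETH [4, 13] asserts that there are constants $\delta,\gamma_0>0$ with the following property. No algorithm running in time $2^{\gamma_0m}$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates at least $\delta m$ clauses. After changing the constants, one may assume that each variable occurs at most three times and each clause has at most three literals; see [3, Section 2]. Under ETH, satisfiability of such formulas cannot be decided in time $2^{o(m)}$, by the sparsification lemma [9] and the standard occurrence reduction.

We also use Lichtenstein's crossover [12]. This is a fixed 3-CNF formula whose incidence graph is plane and has variables $a,b,a',b'$ in this order on its outer face. An assignment to these four variables extends to a satisfying assignment exactly when $a=a'$ and $b=b'$.

Let $\phi$ be a formula as above, with $m\ge2$ clauses. The array in Step 1 is in the spirit of Marx [14]. The ideas of transmitting values by chains of small holes, and of using small holes to block unwanted cycles, come from [7].

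### Step 1: an array of local conditions

Form an array of unit squares, called *blocks*, with a row for each variable $x_i$ and a column for each clause $C_j$. Put a bit on each side shared by two blocks. The condition of block $(i,j)$ is that its left and right bits, where present, have a common value $x$, and that

$$\text{bottom}=\text{top}\ \vee\ [\text{setting }x_i=x\text{ satisfies }C_j].$$

A missing top bit is read as 0, and a missing bottom bit as 1.

If $\phi$ is satisfiable, all conditions can be met. Conversely, suppose only $b$ conditions fail. Give each variable whose row has no failure the common value in that row, and set the other variables arbitrarily. A clause is then satisfied unless its column, or the row of one of its variables, contains a failure. So at most $4b$ clauses are violated.

### Step 2: planar exact cover

Let $\mathrm{One}(\cdots)$ be the constraint that exactly one of its arguments is true. There are finitely many types of block condition. For each type, fix a plane system of such constraints as follows.

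Write the condition as a 3-CNF formula with auxiliary variables. Draw its incidence graph inside the block, with the variable for each side bit next to the midpoint of that side. Remove crossings using crossovers. Replace each clause $a\vee b\vee c$ by

$$\mathrm{One}(\neg a,u_1,u_2),\qquad\mathrm{One}(b,u_2,u_3),\qquad\mathrm{One}(\neg c,u_3,u_4),$$

with fresh variables $u_i$. These constraints can be satisfied exactly when the clause holds. Replace each negated occurrence of a variable $z$ by a fresh variable $z'$ with $\mathrm{One}(z,z')$. Shorter clauses are first padded with fresh variables $z$, forced to be false by $\mathrm{One}(z,z')$ and $\mathrm{One}(z')$. All these replacements preserve planarity.

At the midpoint of each shared side, put a constraint $\mathrm{One}(z,z')$. Here $z$ belongs to the left or upper block and represents the side bit. The variable $z'$ belongs to the other block, whose formula treats it as the negation of that bit.

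If $\phi$ is satisfiable, all constraints can be satisfied. Each constraint belongs to at most two blocks. Hence:

$$\text{an assignment violating }v\text{ constraints yields one violating at most }8v\text{ clauses of }\phi.\tag{3}$$

Draw each constraint as a point. Thicken each variable, together with its incident edges, into a thin simple polygon without straight angles, called its *piece*. The incident constraint points are vertices of the piece. Pieces meet one another, and the block boundaries, only at constraint points.

From each constraint point, draw a short segment, called a *stub*, into each angular gap between the pieces there. At a side midpoint, draw the two stubs along the side. A *strand* is either a stub or an arc of a piece's boundary between consecutive constraint points. The drawings are fixed once for each block type, with rational coordinates.

### Step 3: the point set

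We place discs with disjoint interiors along the strands. A *link* consists of three mutually tangent discs with centres $a,b,c$, and we call $c$ its *tip*.

Choose a small constant $d>0$. Put a disc of radius $d$ at each constraint point. At every other vertex $c$ of a piece, put a link with tip $c$. Its centres $a$ and $b$ lie at distance $d$ from $c$ on the two incident sides. The radii at $a$ and $b$ are $|ab|/2$, and the radius at $c$ is $d-|ab|/2>0$. For small $d$, these discs and links are pairwise disjoint and leave one uncovered segment on each side and each stub.

Divide each uncovered segment into a large constant number of equal parts. On each part, place a similar copy of the following link, given here for the part $[-1,1]\times\{0\}$:

$$a=(-\tfrac12,0),\quad b=(\tfrac12,0),\quad c=(0,\tfrac38),\qquad\text{with radii }\tfrac12,\ \tfrac12,\ \tfrac18.$$

On the sides of a piece, point the tips into the piece. Each copy lies in the disc that has its part as a diameter. So if the parts are short enough, the only tangencies are:

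- those within a link;
- those between consecutive links of a strand, from the $b$-disc of one to the $a$-disc of the next;
- those between a constraint disc and the end link of an incident strand.

Also, no link triangle contains a further centre, and each piece contains only the centres of its own links and constraint discs.

Finally, add a *frame*: discs of radius $1/2$ at the integer points on the boundary of a rectangle surrounding the array at distance 2.

There are $n=O(m^2)$ discs. Write $\rho_v$ for the radius at centre $v$, and put $B=2\sum_v\rho_v=O(m^2)$. Let $\Gamma$ be the tangency graph on the centres, which is a plane straight-line graph. Call a segment between centres *bad* if it is not an edge of $\Gamma$. Only finitely many local configurations occur, so there is a constant $\kappa>0$ such that

$$|uv|-\rho_u-\rho_v\ge\kappa(1+|uv|)\qquad\text{for every bad segment }uv.$$

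For an edge of $\Gamma$, the left side is zero.

Obtain $V$ by moving each centre by at most $\kappa/(10n)$, and by little enough that $\Gamma$ stays plane during the motion. We can choose rational positions with $O(\log n)$ bits and no three collinear. To do so, choose them successively from sufficiently fine $n^2\times n^2$ grids near the centres. The fewer than $n^2$ lines through pairs of earlier points cannot cover such a grid. This takes polynomial time.

For a polygon $P$ on $V$, let $\Lambda(P)$ be the sum of $1+|uv|$ over its bad edges, with lengths measured before the perturbation. Every vertex has degree 2, and the perturbation changes the perimeter by at most $\kappa/5$. Hence

$$|\partial P|\ge B-\kappa/5+\kappa\Lambda(P).\tag{4}$$

If $P$ has no bad edges, then $|\partial P|\le B+\kappa/5$.

### Step 4: correctness

Call a strand *active* if the polygon traverses it from end to end, using the path $a,c,b$ in every link. Call it *inactive* if each of its links forms a separate triangle.

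**Lemma 7.** If $\phi$ is satisfiable, then $\mathrm{OPT}\le B+\kappa/5$.

*Proof.* Satisfy all constraints. Make the strands of true pieces active and all other strands inactive, and add the frame cycle. Each constraint point lies on exactly one true piece, so we obtain disjoint cycles in $\Gamma$ that cover $V$. The cycle of a true piece lies in that piece and passes through all centres in it, so it encloses no other cycle. The link triangles are empty, and the frame encloses everything else. This is a polygon on $V$ with no bad edges. ∎

**Lemma 8.** For every polygon $P$ on $V$, some assignment violates only $O(\Lambda(P))$ clauses of $\phi$.

*Proof.* Call a constraint point *clean* if no bad edge of $P$ comes within distance 3 of it, and *safe* if none comes within distance 5. Each block has constantly many constraint points, so only $O(\Lambda(P))$ constraint points are unsafe.

Let $e$ be clean. Its incident strands lie within distance 2 of it, so only edges of $\Gamma$ are used at their vertices. In each link, the tip forces the edges $ac$ and $cb$. Hence either $ab$ is used and neither edge leaving the link is used, or $ab$ is unused and both edges leaving the link are used. This choice propagates along the strand, so every strand at $e$ is active or inactive. Every stub is inactive, since its last link has only one outgoing edge. Exactly two strand ends at $e$ are active.

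Let $ea$ be the edge of $\Gamma$ at an inactive strand end. Its relative interior misses $\partial P$, because $\Gamma$ is plane and no bad edge is nearby. Its endpoints lie on different cycles of $\partial P$, because $a$ lies on a link triangle. Every component of $\mathbb R^2\setminus P$ is bounded by a single cycle. Therefore $ea\subseteq P$.

The two polygon edges at $e$ divide a small neighbourhood of $e$ into two sectors, one of which is outside $P$. By the previous paragraph, that sector contains no inactive strand end. Since stubs separate the pieces around $e$, the two active ends belong to the same piece.

Declare a variable true if all strands of its piece are active. Suppose $e$ is safe. Then all constraint points on pieces through $e$ are clean. Activity therefore propagates around the whole piece used at $e$, so that piece is true. Every other piece at $e$ has an inactive strand and is false. Thus every safe constraint is satisfied, and (3) completes the proof. ∎

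**Proof of Theorem 2.** If $\phi$ is satisfiable, then $\mathrm{OPT}\le B+\kappa/5$ by Lemma 7. If every assignment violates at least $\delta m$ clauses, then Lemma 8 and (4) give $\mathrm{OPT}\ge B+c_1m$ for a constant $c_1>0$ and all large $m$.

Since $B=O(m^2)$, a $(1+\varepsilon)$-approximation with $\varepsilon=c_2/m$ distinguishes the two cases, for a small enough constant $c_2>0$. A running time of $2^{\gamma/\varepsilon}n^{O(1)}$ with $\gamma<c_2\gamma_0$ would contradict Gap-ETH.

If $\phi$ is merely unsatisfiable, Lemma 8 shows that every polygon has a bad edge. Then (4) gives $\mathrm{OPT}\ge B+4\kappa/5$. Since $n=O(m^2)$, an exact algorithm with running time $2^{o(\sqrt n)}$ would decide satisfiability in time $2^{o(m)}$, contradicting ETH. ∎
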